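# The Bosonic AdS₁₃×S¹³ Vacuum beyond Perturbation Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ketov, Leonhardt and Rühl showed that a 13-form flux stabilizes the closed string tachyon on $\mathrm{AdS}_{13}\times S^{13}$, to first order, if the radius $L$ is at most a critical value $L_c$. We study fields of arbitrary amplitude. The outcome depends on a dilaton coupling that is invisible at first order. With their coupling, the energy is unbounded below for every $L$, and no energy barrier protects the vacuum. With the coupling inherited from the string frame, $L\le L_c$ is necessary and sufficient for positive energy among $SO(14)$-invariant initial data, including data with flux-changing 11-branes and bubbles of nothing. We also extend the first-order stability of the tachyon, with the same $L_c$, to every multi-centre configuration of extremal 11-branes.

## 1 Introduction

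Flat spacetime is not a stable vacuum of the closed bosonic string, because of the tachyon. Anti-de Sitter space, however, tolerates a negative mass squared down to the Breitenlohner–Freedman (BF) bound [1]. A flux that curves spacetime strongly enough may therefore stabilize a tachyon, as Klebanov and Tseytlin argued for type 0B strings [2].

Ketov, Leonhardt and Rühl (KLR) applied this idea in 26 dimensions by adding a 13-form to the bosonic effective action [3]. They combined the Freund–Rubin spectrum of DeWolfe et al. [4] with an analysis of the dilaton, the Kalb–Ramond field and the tachyon. Their conclusion was that $\mathrm{AdS}_{13}\times S^{13}$ is stable to first order for $L\le L_c$.

First-order stability does not exclude decay. Scalars that obey the BF bound can still form configurations of negative energy [5]. A flux vacuum can also discharge through branes, or decay to a bubble of nothing [6]. Ooguri and Vafa conjectured that every non-supersymmetric AdS vacuum of quantum gravity supported by flux is unstable [7].

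The usual way to exclude decay without supersymmetry is the spinorial positive energy argument [8]. It needs a superpotential defined on the whole of field space. An inequality between potential and superpotential suffices, as Engelhardt and Nally recently emphasized; they constructed such a *weak* superpotential for a type IIA vacuum [9]. Shiromizu et al. treated the radii of Freund–Rubin compactifications in this way, partly numerically [10]. Their theory has no higher-dimensional tachyon, no dilaton and no change of flux. We know of no nonlinear result for the background of ref. [3].

In this paper we give three results, all within the two-derivative field theory.

- The vacuum of the KLR action is unstable in the energetic sense at every radius (Sect. 3).
- With the string-frame coupling of the tachyon, $L_c$ is the exact nonlinear threshold in the $SO(14)$-invariant sector. No symmetry is assumed in the AdS directions (Sect. 4).
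- To first order in the tachyon, the threshold remains $L_c$ when the branes are separated in any way (Sect. 5).

The mass formula of Sect. 3 and the spinor method of Sect. 4 are standard. The new steps are the choice of initial data, an explicit global weak superpotential, and the use of capacity in Sect. 5.

## 2 Action and initial data

We work in $D=2d+2$ Lorentzian dimensions, so that the bosonic string has $d=12$. The Einstein-frame action is

$$S=\frac1{2\kappa^2}\int\!\sqrt{-g}\,\Big[R-\frac2d(\partial\phi)^2-\frac1{12}e^{-4\phi/d}H^2-\frac12|F|^2-\mathcal L_T\Big],\tag{1}$$

where $F$ is a $(d+1)$-form and $|F|^2=F^2/(d+1)!$. After absorbing $\kappa$ into $T$, the tachyon term of ref. [3] is

$$\mathcal L_T^{\rm KLR}=e^{-2\phi}\big[(\partial T)^2+m^2T^2\big],\qquad m^2<0 .\tag{2}$$

There it is added after passing to the Einstein frame. If the same term is instead written with the string metric $e^{2\phi/d}g$, as in ref. [11], it becomes

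$$\mathcal L_T^{\rm string}=(\partial T)^2+m^2e^{2\phi/d}\,T^2 .\tag{3}$$

Both theories have the solution $\mathrm{AdS}_{d+1}\times S^{d+1}$ with equal radii $L$, with $\phi=T=H=0$ and $|F|^2=4d/L^2$. They also have the same linearization about it. The BF bound reads

$$L\le L_c=\frac{d}{2|m|},\tag{4}$$

which gives $L_c=3\sqrt{\alpha'}$ for $d=12$ and $m^2=-4/\alpha'$. From now on we set $L=1$, so that (4) becomes $|m^2|\le d^2/4$.

Fields invariant under $SO(d+2)$ take the form

$$ds^2=u^2\,ds^2_{d+1}+a^2d\Omega^2_{d+1},\qquad F=2\sqrt d\,Q\,\omega+F_{\rm el},\tag{5}$$

with $a=e^b$ and $u=a^{-(d+1)/(d-1)}$. Here $\omega$ is the volume form of the unit sphere, and $F_{\rm el}$ and $H$ lie along the first factor. The factor $u$ makes $ds^2_{d+1}$ the reduced Einstein metric. The vacuum has $a=Q=1$.

An initial slice of $ds^2_{d+1}$ is a $d$-manifold $\Sigma$ with metric $h$ and extrinsic curvature $K$. We require:

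- $\Sigma$ is connected and is the union of a compact set and one asymptotically hyperbolic end, with area radius $r$.
- The deviations of all fields from the vacuum, and their derivatives, are $O(r^{-s})$ in an orthonormal frame, for some $s>d/2$.
- $Q=1$ outside a compact set, and the energy is finite.

For $L<L_c$ these are the standard boundary conditions. The energy $E$ is the Abbott–Deser energy of $ds^2_{d+1}$.

## 3 Negative energy at every radius

**Theorem 1.** *Take the coupling (2), with $d\ge4$ and any $m^2<0$. For all $\eta>0$ and $E_0<0$, there is a continuous path of smooth time-symmetric initial data on $\mathbb R^d\times S^{d+1}$ that starts at the vacuum, ends with $E<E_0$, and satisfies $E<\eta$ throughout.*

This is shown by solving the constraints explicitly. The scalar kinetic terms in (1) and (2) define a hyperbolic plane with metric $\ell^2d\phi^2+e^{-2\phi}dT^2$, where $\ell^2=2/d$. Consider the curve

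$$e^{\phi}=\frac1{\cosh(\chi/\ell)},\qquad T=\ell\tanh(\chi/\ell).\tag{6}$$

Its squared speed is $\tanh^2(\chi/\ell)+\cosh^{-2}(\chi/\ell)=1$. The potential along it is

$$U(\chi)=m^2e^{-2\phi}T^2=-|m^2|\,\ell^2\sinh^2(\chi/\ell).\tag{7}$$

We take $a=Q=1$, with $H$, $F_{\rm el}$ and all momenta zero. Let $\chi(r)$ be constant near $r=0$ and zero for $r\ge r_1$, and put

$$h=\frac{dr^2}{A}+r^2d\Omega^2_{d-1},\qquad A=1+r^2-\frac{\mu(r)}{r^{d-2}} .\tag{8}$$

The only nontrivial constraint is $R_h=-d(d-1)+A\chi'^2+U$, that is,

$$(d-1)\,\mu'=r^{d-1}\big(A\chi'^2+U\big).\tag{9}$$

As in ref. [5], we solve it with the integrating factor

$$w(r)=\exp\Big(-\frac1{d-1}\int_r^\infty r'\chi'^2\,dr'\Big).$$

The solution with $\mu(0)=0$ has

$$\mu_\infty=\int_0^{r_1}r^{d-2}(1+r^2)\,w'\,dr+\frac1{d-1}\int_0^{r_1}w\,r^{d-1}U\,dr .\tag{10}$$

The energy is a fixed positive multiple of $\mu_\infty$.

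These data are regular for every profile. Indeed, (9) gives

$$\big(w\,r^{d-2}A\big)'=w\Big[(d-2)r^{d-3}+d\,r^{d-1}-\frac{r^{d-1}U}{d-1}\Big]>0,\tag{11}$$

so $A>0$ everywhere. Near the origin, $h$ is a hyperbolic metric.

Since $w$ is nondecreasing with $0<w\le1$, and $U\le0$, eq. (10) implies

$$\mu_\infty\le r_1^{d-2}(1+r_1^2)\tag{12}$$

for every profile. We fix $r_1$ so small that this bound gives $E<\eta$.

Now put $r_0=r_1/\Lambda$ with $\Lambda>4$. Choose a smooth function $0\le\vartheta\le1$, supported in $[r_0,r_1]$ and equal to 1 on $[2r_0,r_1/2]$. Define

$$\chi(r)=\frac{d-1}{\ell}\int_r^\infty\vartheta(r')\,\frac{dr'}{r'},\qquad \beta=\frac{d-1}{\ell^2}=\frac{d(d-1)}2 .\tag{13}$$

For $r\le r_0$ we then have $\chi/\ell\ge\beta\log(\Lambda/4)$ and $w\ge\Lambda^{-\beta}$. Keeping only this region in the last integral of (10), we obtain

$$\mu_\infty\le r_1^{d-2}(1+r_1^2)-\frac{|m^2|\,\ell^2\,r_1^d}{d(d-1)}\,\Lambda^{-\beta-d}\sinh^2\!\Big(\beta\log\frac\Lambda4\Big).\tag{14}$$

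The negative term grows like $\Lambda^{\beta-d}=\Lambda^{d(d-3)/2}$, which is $\Lambda^{54}$ in 26 dimensions. Hence $E<E_0$ for large $\Lambda$. The profiles $t\chi$ with $0\le t\le1$ form the required path, because each of them obeys (12). This proves Theorem 1.

The proof applies unchanged if the sphere is replaced by any compact Einstein manifold with the same Ricci curvature. Along the path the tachyon stays below $\ell$, and the string coupling never exceeds its vacuum value. The core curvature does grow without bound as $\Lambda\to\infty$, so the theorem concerns the field theory and not its string completion.

The cause of the instability is the steepness of (7). For $U\sim-e^{\gamma\chi}$, the same construction works whenever $\gamma^2>4d/(d-1)$. The coupling (2) has $\gamma^2=2d$, whereas the exponential in (3) has only $\gamma^2=2/d$.

## 4 Is the string-frame vacuum stable?

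Inserting (5) into (1) and (3) gives the Lagrangian $R-G_{IJ}\partial\Phi^I\partial\Phi^J-V$ for $\Phi=(b,\phi,T)$, where

$$G=\frac{2d(d+1)}{d-1}\,db^2+\frac2d\,d\phi^2+dT^2,\tag{15}$$

$$V=\frac{u^2}{a^2}\Big[-d(d+1)+\frac{2d\,Q^2}{a^{2d}}+m^2e^{2\phi/d+2b}\,T^2\Big].\tag{16}$$

The fields $H$ and $F_{\rm el}$ add matter that obeys the dominant energy condition. Any further matter of this kind is allowed.

We also let $Q$ vary. This describes magnetic $(d-1)$-branes, the 11-branes of ref. [3], smeared over the sphere. They add a Nambu–Goto term $-\sigma|\partial Q|$, where $\partial Q$ is spacelike wherever it is nonzero. We assume that the tension is at least extremal:

$$\sigma\ge\sigma_0=\frac{4u}{a^{d+1}} .\tag{17}$$

In $D$ dimensions, $\sigma_0$ corresponds to the term $-(2/\sqrt d)\,|dF|$ in the bracket of (1). This is the no-force tension of the branes that source the solutions of Sect. 5.

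Finally, $\Sigma$ may have a boundary $Z$ over which the sphere shrinks to a point, provided the $D$-dimensional data are smooth there. Such data describe bubbles of nothing.

**Theorem 2.** *Take the coupling (3), with $d\ge8$. If $L\le L_c$, all initial data of the above kind with $\Sigma$ spin have $E\ge0$, and $E=0$ only for slices of the vacuum. If $L>L_c$, the energy of such data is unbounded below.*

### 4.1 A global weak superpotential

Write $x_+=\max(x,0)$, and define

$$z=\Big(\frac{2\phi}d+2b_+\Big)_+,\qquad \tau=\frac d4T^2,\qquad \delta=(d-1)(\cosh z-1)+\tau .\tag{18}$$

With $\hat Q=\min(Q,1)$, our superpotential is

$$W=\frac ua\,(\nu-Y),\qquad \nu=d+1+\delta,\qquad Y=\frac{2\hat Q}{a^d}.\tag{19}$$

For $\delta=0$ and $\hat Q=Q$, this is the known superpotential of extremal branes [12]. The term $\tau$ is the usual quadratic term at the BF mass, as in the local construction of ref. [9]. The $\cosh z$ term and the cutoffs on $b$ and $Q$ make the inequality below hold globally.

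Near the vacuum, at $Q=1$, we have $W=d-1+O(\Phi^2)$. We claim that, for $|m^2|\le d^2/4$,

$$\mathcal D\equiv V+\frac d{d-1}W^2-G^{IJ}W_IW_J\ge0,\qquad |W_Q|\le\frac{\sigma_0}2,\tag{20}$$

where subscripts denote partial derivatives. The second inequality is immediate from (19).

For the first, note that $u/a=e^{-2db/(d-1)}$, so that

$$W_b=-\frac d{d-1}\,\frac ua\Big[2\nu-(d+1)Y-\frac{d-1}d\,\delta_b\Big].$$

The terms proportional to $\nu Y$ cancel in $\mathcal D$, because

$$(\nu-Y)^2-\frac{\big(2\nu-(d+1)Y\big)^2}{2(d+1)}=(d-1)\Big(\frac{\nu^2}{d+1}-\frac{Y^2}2\Big).$$

What remains is the identity

$$\begin{aligned}\frac{a^2}{u^2}\,\mathcal D={}&2d\,\delta+\frac{d\,\delta^2}{d+1}-G^{IJ}\delta_I\delta_J+m^2e^{2\phi/d+2b}T^2\\&+\frac{2d\,(Q^2-\hat Q^2)}{a^{2d}}+\frac{\delta_b\big(2\nu-(d+1)Y\big)}{d+1}.\end{aligned}\tag{21}$$

Both terms on the second line are nonnegative. For the last one, $\delta_b$ is nonnegative and vanishes for $b<0$, while $b\ge0$ implies $Y\le2$.

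Put $S=\sinh z$ and $c=\cosh z-1$. Then $0\le\delta_b\le2(d-1)S$, $\delta_\phi=2(d-1)S/d$ and $\delta_T^2=d\tau$. Since also $2\phi/d+2b\le z$, we find

$$G^{IJ}\delta_I\delta_J\le\frac{4(d-1)^2}{d+1}S^2+d\tau,\qquad m^2e^{2\phi/d+2b}T^2\ge-d\,\tau e^z .\tag{22}$$

We insert these bounds in (21), together with $\delta=(d-1)c+\tau$ and $e^z=1+S+c$:

$$\begin{aligned}\frac{d+1}d\,\frac{a^2}{u^2}\,\mathcal D\ge{}&2(d^2-1)c+(d-1)^2c^2-\frac4d(d-1)^2S^2\\&+\tau^2+\tau\big[(d-3)c-(d+1)S\big].\end{aligned}\tag{23}$$

Now use $2c+c^2=S^2$ and drop the nonnegative term $(d-3)c\tau$. This yields

$$\frac{d+1}d\,\frac{a^2}{u^2}\,\mathcal D\ge\Big(\tau-\frac{d+1}2S\Big)^2+C_dS^2,\tag{24}$$

$$C_d=\Big(1-\frac4d\Big)(d-1)^2-\frac{(d+1)^2}4 .$$

For $d\ge8$ we have $1-4/d\ge1/2$ and $2(d-1)^2>(d+1)^2$, so $C_d>0$. In 26 dimensions, $C_{12}=461/12$. This establishes (20).

### 4.2 The spinor identity

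We first assume that $Z$ is empty. Take Hermitian matrices $\gamma_i$ with $\{\gamma_i,\gamma_j\}=2h_{ij}$, and an anti-Hermitian $\gamma_0$ that anticommutes with them and squares to $-1$. Define

$$\hat\nabla_i=D_i+\frac12K_{ij}\gamma^j\gamma_0+\frac W{2(d-1)}\gamma_i .\tag{25}$$

The Witten–Nester identity [8] reads

$$-D_i\big(\psi^\dagger\gamma^{ij}\hat\nabla_j\psi\big)=|\hat\nabla\psi|^2-|\gamma^i\hat\nabla_i\psi|^2+\tfrac14\,\psi^\dagger\mathcal M\psi,\tag{26}$$

$$\mathcal M=R_h+K^2-K_{ij}K^{ij}+\frac{d\,W^2}{d-1}+2\big(D^iK_{ik}-D_kK\big)\gamma^k\gamma_0-2\gamma^kD_kW .$$

The function $W$ is only Lipschitz across $b=0$ and $Q=1$. This is harmless, since $Db$ and $DQ$ vanish almost everywhere on the respective level sets. The chain rule therefore holds almost everywhere, with either one-sided derivative.

Where $\partial Q\ne0$, the branes have the stress tensor of a scalar $Q$ with kinetic coefficient $G_{QQ}=\sigma/(2|\partial Q|)$ and potential $\sigma^2/(4G_{QQ})$. Let the index $A$ run over $(b,\phi,T,Q)$. We omit all $Q$-terms at points where $\partial Q=0$. With a suitable sign convention for the normal derivatives $\pi^A$, the constraints are

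$$\begin{aligned}R_h+K^2-K_{ij}K^{ij}&=G_{AB}\big(\pi^A\pi^B+D\Phi^A\!\cdot\! D\Phi^B\big)+V+\frac{\sigma^2}{4G_{QQ}}+2p_0,\\ D^iK_{ik}-D_kK&=G_{AB}\,\pi^AD_k\Phi^B+p_k ,\end{aligned}\tag{27}$$

where the remaining matter satisfies $p_0\ge|p|$.

Set $O^A=\gamma^kD_k\Phi^A+\pi^A\gamma_0-G^{AB}W_B$. Expanding $O^\dagger O$ and using (27) gives

$$\mathcal M=G_{AB}\,O^{A\dagger}O^B+\mathcal D+\frac{\sigma^2/4-W_Q^2}{G_{QQ}}+2\big(p_0+p_k\gamma^k\gamma_0\big).\tag{28}$$

By (17) and (20), every term is nonnegative. The same is true with $W$ replaced by $-W$.

We now use three standard facts about asymptotically AdS data with our fall-off [13].

1. For $\psi$ asymptotic to an AdS Killing spinor $\psi_\infty$, the flux of $-\psi^\dagger\gamma^{ij}\hat\nabla_j\psi$ at infinity is a Hermitian form $\mathcal E(\psi_\infty)$. Its trace is a positive multiple of $E$.
2. On each compact set $\mathcal K$ there is a Poincaré inequality $\int_{\mathcal K}|\psi|^2\le C\big(\int|\hat\nabla\psi|^2+|\psi_\infty|^2\big)$. For square-integrable spinors with $\psi_\infty=0$, it holds over the whole end.
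3. Vacuum data that carry a full set of $\hat\nabla$-parallel spinors form a slice of AdS.

The variation of $W$ does not alter the first fact, since it contributes a flux of order $r^{d-2s}\to0$.

The adjoint of $\gamma^i\hat\nabla_i$ is, up to sign, the same operator with $W\to-W$. By (26), (28) and the second fact, both operators are coercive. Hence $\gamma^i\hat\nabla_i\psi=0$ has a solution for each $\psi_\infty$, and

$$\mathcal E(\psi_\infty)=\int_\Sigma\Big(|\hat\nabla\psi|^2+\tfrac14\psi^\dagger\mathcal M\psi\Big)\ge0 .\tag{29}$$

Taking the trace gives $E\ge0$.

If $E=0$, the nonnegative form $\mathcal E$ vanishes identically. We then obtain a basis of parallel spinors, and so $\mathcal M=0$. The trace of (28) gives $D\Phi^A=\pi^A=0$ and $p_0=0$. All scalars thus take their vacuum values, and the third fact applies.

### 4.3 Bubbles of nothing

The reduced metric is singular at $Z$, so this case needs a separate estimate. Let $\rho$ be the $D$-dimensional distance to $Z$ within the slice. Smoothness and invariance give $a=\rho+O(\rho^3)$ and $Q=O(\rho^{d+2})$. In an orthonormal frame of $h$, they also give $K=O(u)$ and $K_{\rho\alpha}=O(u\rho)$, where $\alpha$ is tangent to the level sets of $\rho$.

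We remove the region $\rho<\varepsilon$ and impose the bag condition $\gamma_n\psi=\psi$ on the new boundary, with $n=-u\,\partial_\rho$ the outward normal. The tangential Dirac operator reverses the eigenvalue of $\gamma_n$, so it drops out of the boundary flux. The right-hand side of (29) therefore acquires only the term

$$\frac12\oint\psi^\dagger B\psi,\qquad B=k+W-K_{n\alpha}\gamma^\alpha\gamma_0,\tag{30}$$

where $k$ is the mean curvature. The adjoint problem has $W\to-W$ and $\gamma_n\psi=-\psi$, and gives the same term.

The area and volume elements of $h$ are comparable to $\rho^{d+1}dA_Z$ and $\rho^{d+1}u^{-1}d\rho\,dA_Z$. Moreover,

$$k=-u\Big(\frac{d+1}\rho+O(\rho)\Big),\qquad W=u\Big(\frac{d+1+\delta}\rho+O(\rho)\Big).$$

The leading singularities cancel, leaving

$$B\ge u\,(\delta/\varepsilon-C\varepsilon).\tag{31}$$

Thus $B$ can be negative only where $\delta\le C\varepsilon^2$. On the $\rho$-line through such a point, $\delta\le1$ up to a fixed small distance $\rho_0$. Since $(d+2)/(2d-2)<1$, eq. (25) implies on this line that

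$$\partial_\rho\big(\rho|\psi|\big)\ge-\rho\,u^{-1}|\hat\nabla\psi| .$$

We integrate up to $\rho_1\in[\rho_0/2,\rho_0]$ and apply the Cauchy–Schwarz inequality:

$$\varepsilon^2|\psi(\varepsilon)|^2\le C|\psi(\rho_1)|^2+\frac{C\varepsilon^{2-d}}{u(\varepsilon)}\int_\varepsilon^{\rho_0}|\hat\nabla\psi|^2\rho^{d+1}u^{-1}d\rho .\tag{32}$$

The negative part of (30) is at most $C\varepsilon^{d+2}u(\varepsilon)\int|\psi(\varepsilon)|^2dA_Z$, taken over these points. We average (32) over $\rho_1$, and use $\varepsilon^du(\varepsilon)\le C\varepsilon^2$ together with the Poincaré inequality on the fixed region $\rho\ge\rho_0/2$. The negative part is then bounded by

$$C\varepsilon^2\Big(\int|\hat\nabla\psi|^2+|\psi_\infty|^2\Big),\tag{33}$$

with $C$ independent of $\varepsilon$.

For small $\varepsilon$, both boundary problems therefore remain coercive, and $\mathcal E(\psi_\infty)\ge-C\varepsilon^2|\psi_\infty|^2$. Letting $\varepsilon\to0$ gives $E\ge0$.

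If $E=0$, the bulk integral in (29) tends to zero. The spinors then converge locally to a basis of parallel spinors with $\mathcal M=0$. This forces $a$ to be constant, which contradicts $a\to0$ at $Z$. Hence a bubble of nothing has strictly positive energy.

### 4.4 Sharpness and scope

Suppose that $|m^2|>d^2/4$. Set $\phi=0$ and $a=Q=1$. Then eqs. (8)–(11) apply with $\chi=T$ and $U=m^2T^2$. Take

$$T=t\,(r/r_1)^{-d/2}\,\xi\big(\log(r/r_1)\big),$$

with $\xi$ smooth and compactly supported in $(-\infty,0)$. For small $t$ and large $r_1$, eq. (10) gives

$$\mu_\infty=\frac{t^2r_1^d}{d-1}\Big[\int\Big(\xi'^2+\big(\tfrac{d^2}4+m^2\big)\xi^2\Big)+O(t^2)+O(r_1^{-2})\Big].\tag{34}$$

A sufficiently wide $\xi$ makes the integral negative. We fix a small $t$ and let $r_1\to\infty$, so that $E\to-\infty$. This completes the proof of Theorem 2.

Tunnelling conserves energy. For $L\le L_c$, the vacuum therefore cannot decay to any configuration covered by the theorem, whether by tachyon condensation, decompactification, flux discharge or collapse of the sphere.

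Three limitations remain.

- We have not proved positivity for nonlinear data that break $SO(d+2)$.
- At $L=L_c$ exactly, our fall-off excludes the tail $T\sim r^{-d/2}$. For that tail the energy needs an additional scalar surface term [5].
- Since $L_c$ is of string size, $\alpha'$ corrections are not controlled, just as in ref. [3]. They could, for example, violate (17). Our result therefore does not contradict the conjecture of ref. [7].

## 5 The tachyon in multi-centre backgrounds

Extremal branes can be separated at no cost in energy, which breaks $SO(d+2)$. One might expect the regions between them to be flat enough to destabilize the tachyon. The backgrounds in question are the standard multi-centre solutions

$$ds^2=\mathcal H^{-2/d}\big(-dt^2+d\vec x^{\,2}\big)+\mathcal H^{2/d}\,d\vec y^{\,2},\qquad \mathcal H(y)=\int\frac{d\lambda(y')}{|y-y'|^d}.\tag{35}$$

Here $\vec x\in\mathbb R^{d-1}$, $\vec y\in\mathbb R^{d+2}$, $F\propto *_y\,d\mathcal H$ and $\phi=T=H=0$. The brane distribution $\lambda$ is any compactly supported probability measure. A point mass gives the vacuum in Poincaré coordinates.

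Both actions are even in $T$, so tachyon fluctuations decouple at first order. For either coupling, their conserved energy is proportional to

$$\int d^{d-1}x\,d^{d+2}y\,\Big[\mathcal H^{4/d}\big(\dot T^2+|\partial_xT|^2\big)+|\partial_yT|^2+m^2\mathcal H^{2/d}T^2\Big].\tag{36}$$

**Theorem 3.** *For every $\lambda$, the energy (36) is nonnegative on smooth compactly supported data if and only if $L\le L_c$.*

We first bound the volume of the level sets of $\mathcal H$. Normalize the Newtonian capacity so that a ball of radius $R$ in $\mathbb R^{d+2}$ has capacity $R^d$. We use two classical facts about a compact set $X$ [14].

- Its equilibrium measure $\lambda_X$ has total mass $\operatorname{cap}X$, and its potential $\mathcal H_X$ is at most 1 everywhere.
- $\operatorname{cap}X\ge R_X^d$, where $R_X$ is the radius of the ball with the same volume as $X$.

If $X\subset\{\mathcal H>v\}$, the symmetry of the kernel gives

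$$v\,R_X^d\le v\operatorname{cap}X\le\int\mathcal H\,d\lambda_X=\int\mathcal H_X\,d\lambda\le1 .\tag{37}$$

Hence $\{\mathcal H>v\}$ has at most the volume of the ball of radius $v^{-1/d}$. Equivalently, the symmetric decreasing rearrangement of $\mathcal H$ satisfies $\mathcal H^*\le|y|^{-d}$.

At fixed $\vec x$, we now apply the Hardy–Littlewood, Hardy and Pólya–Szegő inequalities in turn [14]:

$$\frac{d^2}4\int\mathcal H^{2/d}\,T^2\le\frac{d^2}4\int\frac{(T^*)^2}{|y|^2}\le\int|\partial_yT^*|^2\le\int|\partial_yT|^2 .\tag{38}$$

Thus (36) is nonnegative whenever $|m^2|\le d^2/4$.

Conversely, $|y|^d\mathcal H\to1$ at large $|y|$. If $|m^2|>d^2/4$, take $T=|y|^{-d/2}\xi(\log|y|)$ with $\xi$ wide and supported far out. As in (34), the last two terms of (36) then have a negative integral. Setting $\dot T=0$ and multiplying by a sufficiently slowly varying cutoff in $\vec x$ makes the whole energy negative. This proves Theorem 3.

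The result covers all Kaluza–Klein modes of the tachyon, on an infinite-dimensional family of backgrounds with no transverse symmetry. Together with Theorem 2, it suggests that $L_c$ is the nonlinear threshold of the string-frame theory for unrestricted data as well. That statement remains a conjecture.
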